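# Maximal Fourier restriction for boxes, linear dilations and convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a measure $\sigma$ on $\mathbb R^d$ satisfies an $L^p\to L^q(\sigma)$ Fourier restriction estimate with $p<q$. We prove the same estimate for the strong maximal function of $|\widehat f|$, even with $L^s$ averages for any $s<p'$. This settles both problems posed by Bulj and Kovač. We then drop the requirement that the averages be aligned with the axes. If $p'>(d-1)q'$, the supremum may run over all $GL_d(\mathbb R)$-dilates of a Schwartz kernel. This condition is automatic in the plane, and it is necessary for Lebesgue measure in every dimension. In a smaller range we obtain Lebesgue points with respect to all convex bodies. The main tool is a Christ–Kiselev argument based on cuttings of hyperplane arrangements.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\mathcal Ff(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. Let $\sigma$ be a nonzero $\sigma$-finite Borel measure on $\mathbb R^d$. Our hypothesis is

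$$
1<p<q<\infty,\qquad \|\widehat f\|_{L^q(\sigma)}\le C_0\|f\|_p\quad\text{for all } f\in\mathcal S(\mathbb R^d). \tag{R}
$$

It defines the restriction operator $\mathcal R$ on $L^1+L^p$, and hence on $L^t$ for $1\le t\le p$.

Testing (R) on modulated Gaussians gives $\sigma(Q)\lesssim\delta^{dq/p'}$ for every cube $Q$ of side $\delta$. Since $\sigma\ne0$, this forces $q\le p'$, and so $p<2$.

### Previous results

Müller, Ricci and Wright [MRW] asked whether $\mathcal Rf(\xi)$ is the limit of averages of $\widehat f$ near $\xi$, and treated planar curves. Vitturi [Vi] and Kovač and Oliveira e Silva [KO] treated spheres. Under (R) alone, the best results I know are the following.

* Kovač [Ko] proved maximal and variational estimates for isotropic averages of $\widehat f$, with the absolute value outside the integral.
* Bulj and Kovač [BK, Theorem 1] proved the maximal estimate for all *diagonal* dilates of a Schwartz kernel. They deduced the Lebesgue point property for axis-parallel ellipsoids when $f\in L^t$ and $t\le 2p/(p+1)$.

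Problems 2 and 3 of [BK], in the arXiv numbering, concern $f\in L^p$. They ask whether averages over such ellipsoids converge $\sigma$-a.e., and whether $\sigma$-a.e. point is a Lebesgue point of $\widehat f$, even just for balls.

More is known for special measures. The Lebesgue point property holds for $p<4/3$ on planar convex curves (Ramos [Ra1], Fraccaroli [Fr]), for $p\le4/3$ on spheres with $d\ge3$ [Ra1], and in the full restriction range on the moment curve (Jesurum [Je]). Some $L^s$ averages are treated in [Ra2, Je]. In all these results the dilations are isotropic or diagonal in a fixed basis.

### New results

A convex body is a compact convex set with nonempty interior. For $1\le s<\infty$ put

$$\langle F\rangle_{K,s}=\Big(\frac1{|K|}\int_K|F|^s\Big)^{1/s}.$$

Let $M_s^{\rm box}F(\xi)$ be the supremum of $\langle F\rangle_{K,s}$ over axis-parallel boxes $K\ni\xi$. Let $M_s^{\rm cvx}F(\xi)$ be the supremum over all convex bodies $K\ni\xi$. For $\chi\in\mathcal S(\mathbb R^d)$ put

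$$
\chi_A(\xi)=|\det A|^{-1}\chi(A^{-1}\xi),\qquad M_\chi F=\sup_{A\in GL_d(\mathbb R)}|F*\chi_A|.
$$

These maximal functions are lower semicontinuous. The Lebesgue point property for a class of sets $K$ is

$$
\lim_{K\ni\xi,\ \operatorname{diam}K\to0}\big\langle \widehat f-\mathcal Rf(\xi)\big\rangle_{K,s}=0\qquad\text{for $\sigma$-a.e. }\xi. \tag{L$_s$}
$$

In the theorems below, $C$ depends only on $d,p,q$ and on $s$ or $\chi$.

**Theorem 1 (boxes).** *Assume (R) and let $1\le s<p'$. Then*
$$\|M_s^{\rm box}\widehat f\|_{L^q(\sigma)}\le CC_0\|f\|_p\qquad(f\in L^p).$$
*Moreover, $(\mathrm L_s)$ holds for axis-parallel boxes whenever $f\in L^t$, $1\le t\le p$.*

An axis-parallel ellipsoid lies in an axis-parallel box of comparable volume. Theorem 1 therefore answers both problems of [BK] affirmatively. It also contains [BK, Theorem 1], because $M_1^{\rm box}$ dominates convolutions with diagonal dilates of a Schwartz function.

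**Theorem 2 (all linear dilations).** *Assume (R), $d\ge2$ and $p'>(d-1)q'$. Then for every $\chi\in\mathcal S(\mathbb R^d)$,*
$$\|M_\chi\widehat f\|_{L^q(\sigma)}\le CC_0\|f\|_p\qquad(f\in L^p).$$
*If $\int\chi=1$ and $f\in L^t$, $1\le t\le p$, then $\widehat f*\chi_A\to\mathcal Rf$ $\sigma$-a.e. as $A\to0$.*

For $d=2$ the condition $p'>(d-1)q'$ is just $p<q$.

**Theorem 3 (all convex bodies).** *Assume (R), $d\ge2$, and one of the following:*

*(a) $p'>d\max\{s,2,q'\}$;*

*(b) $s=1$, $p'$ is an even integer, and $p'>(d-1)q'$.*

*Then*
$$\|M_s^{\rm cvx}\widehat f\|_{L^q(\sigma)}\le CC_0\|f\|_p\qquad(f\in L^p).$$
*Moreover, $(\mathrm L_s)$ holds for convex bodies whenever $f\in L^t$, $1\le t\le p$.*

To my knowledge, Theorems 2 and 3 are new even for Lebesgue measure. There the operator $M_s^{\rm cvx}$ is unbounded on every $L^r$ with $r<\infty$, by the Besicovitch and Nikodym constructions [St, Chapter X].

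Let $\gamma(x)=e^{-\pi|x|^2}$.

**Proposition 4 (necessary conditions).**

*(i) For each $1<p<q\le p'$ there is a measure satisfying (R) for which the estimate of Theorem 1 fails if $s\ge p'$, that of Theorem 2 with $\chi=\gamma$ fails if $p'\le d$, and that of Theorem 3 fails if $p'\le ds$. For $q=p'$ this measure is Lebesgue measure.*

*(ii) Let $d\ge2$ and $1<p\le2$. Suppose that $p'<ds$, or that $s=1$ and $p'=d$. Then there is $f\in L^p$ with $\widehat f\ge0$ such that, with $K$ ranging over convex bodies,*
$$\limsup_{K\ni\xi,\ \operatorname{diam}K\to0}\langle\widehat f\rangle_{K,s}=\infty\qquad\text{for every }\xi\in\mathbb R^d.$$
*If $s=1$, then also $\limsup_{A\to0}\widehat f*\gamma_A(\xi)=\infty$ for every $\xi$.*

**Corollary 5.** *Let $d\ge2$ and $1\le p\le2$.*

*(a) The convergence $\widehat f*\chi_A\to\widehat f$ as $A\to0$ holds Lebesgue-a.e., for all $f\in L^p$ and all Schwartz $\chi$ of integral one, if and only if $p<d/(d-1)$.*

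*(b) Let $\sigma$ be Lebesgue measure, or surface measure on $\mathbb S^{d-1}$ with $d\ge3$. Let $s\ge2$. Then $(\mathrm L_s)$ for convex bodies holds on $L^p$ if $p'>ds$, and fails if $p'<ds$.*

*(c) Let $\sigma$ be Lebesgue measure, or surface measure on $\mathbb S^{d-1}$ with $d\ge4$. Then $(\mathrm L_1)$ for convex bodies holds on $L^p$ if $p'\ge2\lfloor d/2\rfloor+2$, and fails if $p'\le d$.*

I do not settle the exponents left out in (b) and (c), or the maximal estimates at $p=q$. Nor do I claim that the conditions involving $q'$ are necessary when $q<p'$.

## 2. A cutting lemma

A *simplicial cone* in $\mathbb R^n$ is the set of nonnegative linear combinations of a basis. A vector $a$ *crosses* a cone if $x\mapsto a\cdot x$ takes both a positive and a negative value on it.

The next lemma is a weighted, conical form of Clarkson's random sampling bound [Cl]. See [CF] for the removal of the logarithm, which we do not need. We include the proof.

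**Lemma 6.** *For $n\ge2$ there is $C_n$ with the following property. Let $m\ge2n^2$ be an integer, let $\eta_m=C_n(\log m)/m$, and let $\nu$ be a finite, finitely supported positive measure on $\mathbb R^n$. Then $\mathbb R^n$ is covered by at most $C_nm^{n-1}$ simplicial cones $\Gamma$, each satisfying*
$$\nu\{a:\ a\text{ crosses }\Gamma\}\le\eta_m\,\nu(\mathbb R^n).$$

*Proof.* The zero vector crosses nothing, so we may assume that $\nu$ is a probability measure on $\mathbb R^n\setminus\{0\}$. Draw $a_1,\dots,a_m$ independently from $\nu$, and let $a_{m+1},\dots,a_{m+n}$ be the standard basis.

Call a simplicial cone a *candidate* if each of its edges spans a line that is the intersection of $n-1$ of the hyperplanes $a_i^\perp$. Fix an orientation of every line through the origin. A candidate is then specified by a label consisting of $n(n-1)$ indices and $n$ signs. There are at most $2^n(2m)^{n^2}$ labels.

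Fix a label and condition on the vectors it lists. At least $m/2$ of the random vectors remain. Suppose the label specifies a cone whose crossing vectors have $\nu$-measure greater than $\eta_m$. The probability that none of the remaining vectors crosses it is at most $e^{-\eta_mm/2}$. For large $C_n$, a union bound gives an outcome in which every candidate crossed by no $a_i$ satisfies the required inequality. Fix such an outcome.

The hyperplanes $a_i^\perp$ divide $\mathbb R^n$ into closed polyhedral cones, called chambers. No chamber contains a line. For each nonzero face $F$ of a chamber, including the chamber itself, choose a vector $v(F)$ generating an edge of $F$.

If $x\in F$ and $t\ge0$ is maximal with $x-tv(F)\in F$, then $x-tv(F)$ lies in a facet of $F$ not containing $v(F)$. By iteration, $\mathbb R^n$ is covered by the cones generated by $v(F_1),\dots,v(F_n)$, where
$$\{0\}=F_0\subset F_1\subset\dots\subset F_n,\qquad \dim F_j=j,\qquad v(F_j)\notin F_{j-1}.$$
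These generators are independent, since $F_{j-1}=F_j\cap\operatorname{span}F_{j-1}$. Each such cone is a candidate. It lies in a chamber, so no $a_i$ crosses it.

It remains to count the chains. Put $L_j=\operatorname{span}F_j$. Each $L_{j-1}$ equals $L_j\cap a_i^\perp$ for some $i$, so there are at most $(2m)^{n-1}$ sequences $(L_1,\dots,L_{n-1})$. Given this sequence and $F_{j-1}$, the face $F_j$ is determined by the side of $L_{j-1}$ in $L_j$ on which it lies. There are thus at most $2^n(2m)^{n-1}$ chains. ∎

## 3. Two inequalities of Christ–Kiselev type

We use a class of sublinear operators that is stable under our constructions. The idea of iterating a sublinear version of the Christ–Kiselev lemma [CK] appears in [BK, Remark 1].

A *gauge* $N$ assigns to each $f\in L^1(\mathbb R^d)$ a lower semicontinuous function $Nf$ on $\mathbb R^d$. We require that, for every $\xi$, the map $f\mapsto Nf(\xi)$ is a seminorm with $Nf(\xi)\le\|f\|_1$. Set
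$$\|N\|=\sup\{\|Nf\|_{L^q(\sigma)}:\ f\in L^1\cap L^p,\ \|f\|_p\le1\}.$$
The basic example is $N_0f=|\widehat f|$. Approximation in $L^1\cap L^p$ and Fatou's lemma show that (R) gives $\|N_0\|\le C_0$.

By Lindelöf's theorem, the supremum of a family of lower semicontinuous functions on $\mathbb R^d$ equals the supremum of a countable subfamily. By monotone convergence, it therefore suffices to bound maxima over finite subfamilies uniformly. We call this the *finite reduction*.

We also use the following case of Hölder's inequality. If $E_1,\dots,E_J$ partition $\mathbb R^d$, then
$$\sum_j\|f1_{E_j}\|_p\le J^{1/p'}\|f\|_p. \tag{1}$$

### Systems of parallel slabs

Let $U\subset\mathbb R^d$ be a subspace of dimension $k\ge1$. A *$U$-system* is a finite family of slabs $S_i=\{x:a\cdot x\in I_i\}$. Here $a\in U\setminus\{0\}$ is common to all the slabs, and the $I_i$ are disjoint intervals, possibly unbounded. For $1<r<\infty$ define
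$$(V_{U,r}N)f=\sup_{U\text{-systems }(S_i)}\Big(\sum_iN(f1_{S_i})^r\Big)^{1/r}.$$
This is again a gauge.

**Lemma 7.** *If $p'>k\max\{r',q'\}$, then $\|V_{U,r}N\|\le C_{k,p,q,r}\|N\|$.*

For $k=1$ this is a form of the known variational Christ–Kiselev lemma; see [OSTTW] and [Da].

*Proof.* Replacing $r$ by $\min\{r,q\}$ increases the operator. We may therefore assume $r\le q$ and $p'>kr'$, and also $\|N\|<\infty$. By the finite reduction, consider the gauge $V$ obtained by taking the maximum over a fixed finite collection of systems. Then $\|V\|<\infty$.

Fix $f\in L^1\cap L^p$ with $\|Vf\|_{L^q(\sigma)}>0$. For each $\xi$, let $(S_i(\xi))_i$ be the first system attaining the maximum. Put
$$
u_i(\xi)=N(f1_{S_i(\xi)})(\xi),\qquad c_i=\Big(\frac{u_i}{Vf}\Big)^{r-1},\qquad g=\Big(\frac{Vf}{\|Vf\|_{L^q(\sigma)}}\Big)^{q-1},
$$
with $c_i=0$ where $Vf=0$. Then
$$
\sum_ic_i^{r'}\le1,\qquad\int g^{q'}d\sigma=1,\qquad\|Vf\|_{L^q(\sigma)}=\int g\sum_ic_iu_i\,d\sigma. \tag{2}
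$$

The *boundary vectors* of a slab $\{a\cdot x\in I\}$ are the vectors $(a,-t)\in U\times\mathbb R$, where $t$ is a finite endpoint of $I$. Define a measure on $U\times\mathbb R$ by
$$
\nu(B)=\int g^{q'}\sum_ic_i^{r'}\,\#\{\text{boundary vectors of }S_i(\xi)\text{ in }B\}\,d\sigma(\xi).
$$
It has finite support and mass at most $2$.

Lemma 6 with $n=k+1$ gives cones $\Gamma_1,\dots,\Gamma_J$ with $J\le C_{k+1}m^k$. Let $\pi_U$ be the orthogonal projection onto $U$. Partition $\mathbb R^d$ into Borel sets
$$E_j\subset\{x:(\pi_Ux,1)\in\Gamma_j\},$$
and put $f_j=f1_{E_j}$.

Let $B_j(\xi)$ be the set of $i$ for which a boundary vector of $S_i(\xi)$ crosses $\Gamma_j$. Put $\theta_j=\sum_{i\in B_j}c_i^{r'}$. By the choice of the cones, $\int g^{q'}\theta_j\,d\sigma\le2\eta_m$. Since $q'\le r'$ and $g^{q'}d\sigma$ is a probability measure, Jensen's inequality gives
$$\|g\,\theta_j^{1/r'}\|_{L^{q'}(\sigma)}\le(2\eta_m)^{1/r'}. \tag{3}$$

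If $i\notin B_j(\xi)$, then $1_{S_i(\xi)}$ is constant Lebesgue-a.e. on $E_j$. So $f_j1_{S_i(\xi)}$ equals either $0$ or $f_j$ in $L^1$. The slabs are disjoint, so it is nonzero for at most one such $i$. Applying Hölder's inequality to the indices in $B_j(\xi)$, we get
$$\sum_ic_i(\xi)\,N(f_j1_{S_i(\xi)})(\xi)\le Nf_j(\xi)+\theta_j(\xi)^{1/r'}\,Vf_j(\xi).$$
Sum over $j$, multiply by $g$ and integrate. Subadditivity of $N$ and (1)–(3) yield
$$\|Vf\|_{L^q(\sigma)}\le(C_{k+1}m^k)^{1/p'}\Big(\|N\|+(2\eta_m)^{1/r'}\|V\|\Big)\|f\|_p.$$

Since $k/p'<1/r'$, we can fix $m$, depending only on $k,p,r$, so that
$$(C_{k+1}m^k)^{1/p'}(2\eta_m)^{1/r'}\le\tfrac12.$$
Take the supremum over $f$ and absorb the finite quantity $\frac12\|V\|$. ∎

The lemma can be iterated. Let $N^*=V_{U_d,r}\cdots V_{U_1,r}N$, and let $(S^j_i)_i$ be a $U_j$-system for each $j$. Summing successively in $i_1,\dots,i_d$ gives
$$
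\Big(\sum_{i_1,\dots,i_d}N\big(f1_{S^1_{i_1}\cap\dots\cap S^d_{i_d}}\big)^r\Big)^{1/r}\le N^*f. \tag{4}
$$
By taking limits, (4) also holds for countable systems.

### Smooth functions of a linear form

For smooth cutoffs we can cut $\mathbb R^d$ itself into cones, which saves one dimension. Let $\mathcal B$ be the set of $\phi\in C^d(\mathbb R)$ such that
$$|\phi^{(j)}(t)|\le(1+|t|)^{-d-1}\qquad(0\le j\le d).$$
Write $\phi_a(x)=\phi(a\cdot x)$, and define the gauge
$$(WN)f=\sup_{a\in\mathbb R^d,\ \phi\in\mathcal B}N(f\phi_a).$$

**Lemma 8.** *If $d\ge2$ and $p'>(d-1)q'$, then $\|WN\|\le C_{d,p,q}\|N\|$.*

*Proof.* Assume $\|N\|<\infty$.

*Step 1: a cone that is not crossed.* Let $\Gamma$ be generated by a basis $v_1,\dots,v_d$, with dual basis $z_1,\dots,z_d$. Put
$$N^\Gamma=V_{\mathbb Rz_d,q}\cdots V_{\mathbb Rz_1,q}N.$$
Since $p'>q'$, Lemma 7 with $k=1$ gives $\|N^\Gamma\|\le C\|N\|$, uniformly in $\Gamma$. We claim that
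$$N(f1_\Gamma\phi_a)\le N^\Gamma f\qquad\text{if $\phi\in\mathcal B$ and $a$ does not cross }\Gamma. \tag{5}$$

Replacing $(a,\phi)$ by $(-a,\phi(-\,\cdot))$ if necessary, assume that $\alpha_j=a\cdot v_j\ge0$ for all $j$. For $x\in\Gamma$, the expansion $a\cdot x=\sum_j\alpha_j\,z_j\cdot x$ has nonnegative terms. As in [BK], we apply the fundamental theorem of calculus in each variable:
$$
1_\Gamma(x)\phi_a(x)=(-1)^d\int_{(0,\infty)^d}\phi^{(d)}(t_1+\dots+t_d)\,1_{P_t}(x)\,dt,
$$
where
$$P_t=\{x:\ z_j\cdot x\ge0\ \text{ and }\ \alpha_j\,z_j\cdot x<t_j\ \text{ for all }j\}.$$
The set $P_t$ is an intersection of slabs with normals $z_1,\dots,z_d$, so (4) gives $N(f1_{P_t})\le N^\Gamma f$. Each seminorm $N(\cdot)(\xi)$ is continuous on $L^1$, and hence obeys the triangle inequality for $L^1$-valued integrals. Since
$$\int_{(0,\infty)^d}(1+t_1+\dots+t_d)^{-d-1}dt=\frac1{d!}\le1,$$
the claim (5) follows.

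*Step 2: cutting.* By the finite reduction, consider the gauge $T$ obtained by maximizing over finitely many pairs $(a,\phi)$. Then $\|T\|<\infty$.

Fix $f\in L^1\cap L^p$ with $\|Tf\|_{L^q(\sigma)}>0$. Let $a(\xi)$ be the vector in the first maximizing pair, and put $g=(Tf/\|Tf\|_{L^q(\sigma)})^{q-1}$. Let $\nu$ be the image of the probability measure $g^{q'}d\sigma$ under $\xi\mapsto a(\xi)$.

Lemma 6 with $n=d$ gives cones $\Gamma_1,\dots,\Gamma_J$ with $J\le C_dm^{d-1}$. Partition $\mathbb R^d$ into Borel sets $E_j\subset\Gamma_j$ and put $f_j=f1_{E_j}$. The sets $X_j=\{\xi:a(\xi)\text{ crosses }\Gamma_j\}$ satisfy
$$\|g1_{X_j}\|_{L^{q'}(\sigma)}\le\eta_m^{1/q'}.$$
By subadditivity and (5),
$$Tf\le\sum_j\big(N^{\Gamma_j}f_j+1_{X_j}Tf_j\big).$$
Multiply by $g$, integrate, and use (1):
$$\|Tf\|_{L^q(\sigma)}\le(C_dm^{d-1})^{1/p'}\Big(C\|N\|+\eta_m^{1/q'}\|T\|\Big)\|f\|_p.$$
Since $(d-1)/p'<1/q'$, a large $m$ depending only on $d,p,q$ lets us absorb the term containing $\|T\|$, as before. ∎

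## 4. Proofs of the theorems

It suffices to prove the maximal estimates for $f\in L^1\cap L^p$. Indeed, if $f_n\to f$ in $L^p$, then $\widehat{f_n}\to\widehat f$ in $L^{p'}$. Thus each average $\langle\widehat{f_n}\rangle_{K,s}$ with $s\le p'$ converges, as does each value $\widehat{f_n}*\chi_A(\xi)$. Each of our maximal operators therefore satisfies $M\widehat f\le\liminf M\widehat{f_n}$ everywhere, and Fatou's lemma applies.

We need one geometric fact. If $K$ is a convex body and $\xi\in K$, there is $A\in GL_d(\mathbb R)$ with
$$K\subset\xi+A[-1,1]^d,\qquad|\det A|\le d!\,|K|,\qquad\|A\|\le\sqrt d\,\operatorname{diam}K. \tag{6}$$
To see this, choose the columns of $A$ in $K-\xi$ so as to maximize $|\det A|$. Cramer's rule gives the inclusion. The simplex spanned by $0$ and the columns lies in $K-\xi$, which gives the determinant bound. If $K$ is an axis-parallel box, we instead take $A$ to be the diagonal matrix of its side lengths.

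From (6) we get
$$\langle F\rangle_{K,1}\le d!\,e^{\pi d}\,(|F|*\gamma_A)(\xi). \tag{7}$$

### The estimates in Theorems 1 and 3(a)

The next lemma bounds an average of $|\widehat f|^s$ around $\xi$ by Fourier transforms of pieces of $f$, evaluated at $\xi$ itself.

**Lemma 9.** *Let $2\le s<\infty$ and $f\in L^1$. Let $A\in GL_d(\mathbb R)$ have columns $a_1,\dots,a_d$. For $n\in\mathbb Z^d$ and $t\in[0,1)^d$ put*
$$Q_{n,t}=\{x:\ n_j+t_j\le a_j\cdot x<n_j+1\ \text{ for all }j\}.$$
*Then, for every $\xi$,*
$$
\langle\widehat f\rangle_{\xi+A[-1,1]^d,\,s}\le(1+2\pi)^d\sup_t\Big(\sum_{n\in\mathbb Z^d}|\mathcal F(f1_{Q_{n,t}})(\xi)|^{s'}\Big)^{1/s'}.
$$

*Proof.* Let $\lambda=\delta_0+2\pi\,d\tau$ on $[0,1)$. For $|w|\le1$ put $\beta(w,0)=1$, and $\beta(w,\tau)=-iw\,e(-w\tau)$ for $\tau>0$. Then $|\beta|\le1$. For $l\in\mathbb Z$ and $l\le y<l+1$, the fundamental theorem of calculus gives
$$e(-wy)=e(-wl)\int1_{[l+\tau,\,l+1)}(y)\,\beta(w,\tau)\,d\lambda(\tau).$$
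For $u\in[-1,1]^d$, apply this to each factor of $e(-x\cdot Au)=\prod_je(-u_j\,a_j\cdot x)$. Fubini's theorem gives
$$
\widehat f(\xi+Au)=\int\prod_j\beta(u_j,t_j)\sum_{n\in\mathbb Z^d}e(-n\cdot u)\,\mathcal F(f1_{Q_{n,t}})(\xi)\,d\lambda^{\otimes d}(t).
$$
Take the normalized $L^s$ norm in $u$. Minkowski's inequality and the Hausdorff–Young inequality for Fourier series finish the proof. ∎

Since $p'>2$, we may replace $s$ by $\max\{s,2\}$ in both theorems. Put $r=s'$ and
$$N^*=V_{U_d,r}\cdots V_{U_1,r}N_0.$$
For Theorem 1, let $U_j$ be the $j$th coordinate axis. For Theorem 3(a), let every $U_j$ be $\mathbb R^d$. By (6), Lemma 9 and (4), we have, respectively,
$$M_s^{\rm box}\widehat f\le CN^*f\qquad\text{and}\qquad M_s^{\rm cvx}\widehat f\le CN^*f.$$
The condition of Lemma 7 reads $p'>\max\{s,q'\}$ in the first case and $p'>d\max\{s,q'\}$ in the second. Both hold by hypothesis. Applying the lemma $d$ times gives $\|N^*\|\le CC_0$. ∎

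### The estimate in Theorem 2

Let $\Phi$ be the inverse Fourier transform of $\chi$. If $A$ has columns $a_1,\dots,a_d$, then
$$\widehat f*\chi_A(\xi)=\int f(x)\,\Phi(a_1\cdot x,\dots,a_d\cdot x)\,e(-x\cdot\xi)\,dx.$$
Put $\rho(t)=(1+t^2)^{-d}$. The function $\Psi(y)=\Phi(y)/\prod_j\rho(y_j)$ is Schwartz, and Fourier inversion gives
$$\Phi(y)=\int\widehat\Psi(u)\prod_j\rho(y_j)e(u_jy_j)\,du.$$
Each function $t\mapsto\rho(t)e(u_jt)$ belongs to $C(1+|u|)^d\mathcal B$. Using the definition of $W$ once for each factor, we obtain
$$M_\chi\widehat f\le C\Big(\int|\widehat\Psi(u)|(1+|u|)^{d^2}du\Big)\,(W^dN_0)f.$$
Applying Lemma 8 $d$ times gives $\|W^dN_0\|\le CC_0$. ∎

### The estimate in Theorem 3(b)

We combine Theorem 2 with the Hardy–Littlewood majorant property of even exponents. Ramos [Ra1] used that property in this way for balls and $p'=4$.

Write $p'=2k$. By (7) and the finite reduction, it suffices to bound the maximum of $|\widehat f|*\gamma_A$ over a finite set of matrices, uniformly in that set. Let $A(\xi)$ be a measurable choice of maximizer. Take $0\le g\in L^1(\sigma)$ with $\|g\|_{L^{q'}(\sigma)}\le1$, and put
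$$G(\zeta)=\int g(\xi)\,\gamma_{A(\xi)}(\xi-\zeta)\,d\sigma(\xi).$$
Then $G\ge0$ and $G\in L^1\cap L^\infty$. For Schwartz $h$, Theorem 2 gives
$$\Big|\int h\,\widehat G\Big|=\Big|\int\widehat h\,G\Big|\le\int g\,M_\gamma\widehat h\,d\sigma\le CC_0\|h\|_p.$$
Hence $\|\widehat G\|_{2k}\le CC_0$.

Choose a measurable $\omega$ with $|\omega|\le1$ and $|\widehat f|=\omega\widehat f$. Plancherel's theorem, applied to $k$-fold convolutions, gives
$$\|\widehat{\omega G}\|_{2k}^k=\|(\omega G)^{*k}\|_2\le\|G^{*k}\|_2=\|\widehat G\|_{2k}^k.$$
Therefore
$$\int g(\xi)\,(|\widehat f|*\gamma_{A(\xi)})(\xi)\,d\sigma(\xi)=\int|\widehat f|\,G=\int f\,\widehat{\omega G}\le CC_0\|f\|_p.$$
Taking the supremum over $g$ proves the estimate. ∎

### Almost everywhere convergence

For $f\in L^1$, the function $\widehat f$ is bounded and continuous, so all the convergence statements hold everywhere. Since $L^t\subset L^1+L^p$, it remains to treat $f\in L^p$.

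Let $M$ be the relevant maximal operator, and choose Schwartz functions $h_n\to f$ in $L^p$. The limit superior in $(\mathrm L_s)$, or of $|\widehat f*\chi_A-\mathcal Rf|$, is $\sigma$-a.e. at most
$$M(\widehat f-\widehat{h_n})+|\mathcal R(f-h_n)|$$
for every $n$. This tends to zero in $L^q(\sigma)$, and hence $\sigma$-a.e. along a subsequence. This completes the proofs of Theorems 1–3. ∎

## 5. Sharpness and consequences

*Proof of Proposition 4.* (i) Take $d\sigma=|\xi|^{d(q/p'-1)}d\xi$. The classical Hausdorff–Young–Paley inequality [Hö] gives $\|\widehat f\|_{L^q(\sigma)}\lesssim\|f\|_p$ for $1<p\le q\le p'$. So (R) holds.

Take $f=\widehat f=\gamma$ and $|\xi|\ge1$. Using a cube containing $\xi$ and the unit ball, the convex hull of $\xi$ and the unit ball, and (7), we get, respectively,
$$M_s^{\rm box}\gamma(\xi)\gtrsim|\xi|^{-d/s},\qquad M_s^{\rm cvx}\gamma(\xi)\gtrsim|\xi|^{-1/s},\qquad M_\gamma\gamma(\xi)\gtrsim|\xi|^{-1}.$$
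The function $|\xi|^{-b}1_{\{|\xi|\ge1\}}$ lies in $L^q(\sigma)$ only if $b>d/p'$. This proves (i).

(ii) Put $b_k=2^{k/s}$ if $p'<ds$, and $b_k=2^k/k$ if $s=1$ and $p'=d$. Define
$$h(x)=\sum_{k\ge1}b_k2^{-kd}\gamma(2^{-k}x).$$
In the first case, $\|h\|_p\lesssim\sum_k2^{k/s-kd/p'}<\infty$. In the second case,
$$h(x)\lesssim\frac{(2+|x|)^{1-d}}{\log(2+|x|)},$$
which lies in $L^{d/(d-1)}=L^p$. In both cases the series converges in $L^p$, and $\widehat h(\zeta)=\sum_kb_k\gamma(2^k\zeta)$. Thus $\widehat h\gtrsim b_k$ on $\{|\zeta|\le2^{1-k}\}$, while $\sum_kb_k^s2^{-k}=\infty$.

Fix a segment of length $\ell>0$ with one endpoint at $0$. Let $K_\delta$ be the cylinder of radius $\delta$ with this segment as its axis. Splitting the axis dyadically gives
$$\langle\widehat h\rangle_{K_\delta,s}^s\gtrsim\ell^{-1}\sum_{k\ge1:\ \delta\le2^{-k}\le\ell}b_k^s2^{-k}\longrightarrow\infty\qquad(\delta\to0).$$

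Let $(\zeta_j)$ be dense in $\mathbb R^d$, and put $f(x)=\sum_j2^{-j}e(\zeta_j\cdot x)h(x)$. Then $f\in L^p$ and $\widehat f\ge2^{-j}\widehat h(\cdot-\zeta_j)\ge0$ for every $j$. Given $\xi$, choose $\zeta_j\ne\xi$ arbitrarily close to it, and use thin cylinders around the segment $[\zeta_j,\xi]$. This proves the first assertion. The second follows from (6), (7) and $\widehat f\ge0$. ∎

*Proof of Corollary 5.* The case $p=1$ is trivial, and the negative statements follow from Proposition 4(ii).

For Lebesgue measure and $1<p<2$, (R) holds with $q=p'$. Then $q'=p<2$, and $p'>(d-1)q'$ is equivalent to $p'>d$. Parts (a), (b) and (c) follow from Theorems 2, 3(a) and 3(b), respectively. For (c), apply the theorem with conjugate exponent $2\lfloor d/2\rfloor+2$; its conclusion covers all smaller $p$.

For the sphere we use the Stein–Tomas theorem [St, Chapter IX], interpolated with the trivial $L^1$ bound. It gives (R) for
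$$\frac{2(d+1)}{d-1}\le p'<\infty,\qquad q=\frac{d-1}{d+1}\,p'\ge2.$$
For $d\ge3$ this includes every finite $p'>2d$, so Theorem 3(a) gives (b). With this $q$, the condition $p'>(d-1)q'$ becomes $p'>d+\frac2{d-1}$. It holds for $p'=2\lfloor d/2\rfloor+2$ when $d\ge4$, so Theorem 3(b) gives (c). ∎

Finally, for Lebesgue points with respect to boxes, the assumption $p<q$ can be dropped at the cost of an endpoint.

**Corollary 10.** *Suppose that $\|\widehat f\|_{L^{q_0}(\sigma)}\lesssim\|f\|_{p_0}$ on $\mathcal S$, for some $1<p_0\le2$ and $1\le q_0<\infty$. Then $(\mathrm L_s)$ holds for axis-parallel boxes whenever $f\in L^p$, $1<p<p_0$ and $1\le s<p'$.*

*Proof.* Nikishin's theorem [GR, Chapter VI] says that a linear operator on $L^{p_0}$, $p_0\le2$, that is continuous in measure maps $L^{p_0}$ boundedly into $L^{p_0,\infty}(w\,d\sigma)$ for some weight $w$ that is positive $\sigma$-a.e. Apply it to $\mathcal R$. Marcinkiewicz interpolation with the $L^1\to L^\infty$ bound gives (R) for $w\,d\sigma$, with exponents $p$ and $q=p_0p'/p_0'>p$. The measures $\sigma$ and $w\,d\sigma$ have the same null sets, so Theorem 1 applies. ∎

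## References

[BK] A. Bulj, V. Kovač, *Multi-parameter maximal Fourier restriction*, J. Fourier Anal. Appl. 30 (2024), no. 3; arXiv:2208.08111.

[CF] B. Chazelle, J. Friedman, *A deterministic view of random sampling and its use in geometry*, Combinatorica 10 (1990), 229–249.

[CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.

[Cl] K. L. Clarkson, *New applications of random sampling in computational geometry*, Discrete Comput. Geom. 2 (1987), 195–222.

[Da] H. Dabhi, *Multiparameter extensions of the Christ–Kiselev maximal theorem: strong variational bounds*, arXiv:2503.22844.

[Fr] M. Fraccaroli, *Uniform Fourier restriction for convex curves*, arXiv:2111.06874.

[GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.

[Hö] L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960), 93–140.

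[Je] M. Jesurum, *Maximal operators and Fourier restriction on the moment curve*, arXiv:2102.09025.

[Ko] V. Kovač, *Fourier restriction implies maximal and variational Fourier restriction*, J. Funct. Anal. 277 (2019), 3355–3372.

[KO] V. Kovač, D. Oliveira e Silva, *A variational restriction theorem*, Arch. Math. 117 (2021), 65–78.

[MRW] D. Müller, F. Ricci, J. Wright, *A maximal restriction theorem and Lebesgue points of functions in $\mathcal F(L^p)$*, Rev. Mat. Iberoam. 35 (2019), 693–702.

[OSTTW] R. Oberlin, A. Seeger, T. Tao, C. Thiele, J. Wright, *A variation norm Carleson theorem*, J. Eur. Math. Soc. 14 (2012), 421–464.

[Ra1] J. P. G. Ramos, *Maximal restriction estimates and the maximal function of the Fourier transform*, Proc. Amer. Math. Soc. 148 (2020), 1131–1138.

[Ra2] J. P. G. Ramos, *Low-dimensional maximal restriction principles for the Fourier transform*, arXiv:1904.10858.

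[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[Vi] M. Vitturi, *A note on maximal Fourier restriction for spheres in all dimensions*, arXiv:1703.09495.
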